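\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainque}{Main Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lay}{\mathcal{L}}
\newcommand{\Germ}{\mathcal{G}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
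\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Counting the maximal subgroups of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	This article characterises the finitely generated branch groups of bounded activity that have uncountably many maximal subgroups. It follows that every regular rooted tree carries a finitely generated branch group with a continuum of maximal subgroups, which answers a question of Petschick. On the ternary tree there is a periodic example of intermediate growth generated by bounded automata, while on the binary tree bounded automata never yield an example.
\end{abstract}

\maketitle

\section{Introduction}

Margulis and Soifer proved in~\cite{MS81} that a finitely generated linear group either has uncountably many maximal subgroups or is virtually soluble, in which case all its maximal subgroups have finite index. Branch groups obey no such simple alternative. Pervova showed that the periodic Grigorchuk and GGS groups have no maximal subgroups of infinite index, see~\cite{Per05}, whereas Bondarenko found branch groups that do have them~\cite{Bon10}. For the non-periodic \v{S}uni\'c groups studied by Francoeur and Garrido in~\cite{FG18}, the number of maximal subgroups is countably infinite. Further groups with maximal subgroups of infinite index appear in~\cite{GP24,RT26}. Grigorchuk's question whether uncountably many can occur, see~\cite{GV24}, was settled by Petschick in~\cite{Pet25}, by embedding a free group into a branch group in such a way that its maximal subgroups lift. This needs a tree of unbounded valency. The second of the following two questions is posed in~\cite[Section~4]{Pet25}.

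\begin{mainque}
	Which finitely generated branch groups have uncountably many maximal subgroups? Can such a group act on a regular rooted tree?
\end{mainque}

The first question is answered here for groups of \emph{bounded activity}, i.e.\ groups in which each element has a bounded number of non-trivial sections per layer. This class contains all spinal groups on trees of bounded valency, all groups generated by bounded automata, and the groups of~\cite{Pet25}. Recall that $H \leq G$ is \emph{prodense} if $HN = G$ for every non-trivial normal subgroup $N$. Call $H$ \emph{locally intransitive} if none of its finitely generated subgroups is spherically transitive. Groups of germs and the lifts $\Delta_\gamma(Q)$ are defined in Section~\ref{sec:generalities}.

\begin{mainthm}
	Let $G \leq \Aut(T)$ be a finitely generated branch group of bounded activity. Then $G$ has uncountably many maximal subgroups if and only if at least one of the following holds:
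	\begin{enumerate}[label=\textup{(\roman*)}]
		\item $G$ has a locally intransitive prodense subgroup;
		\item the group of germs of $G$ at some point of $\partial T$ has uncountably many maximal subgroups.
	\end{enumerate}
	In that case $G$ has exactly $2^{\aleph_0}$ maximal subgroups. Moreover, every maximal subgroup of infinite index in $G$ is of one of three types:
	\begin{enumerate}[label=\textup{(\arabic*)}]
		\item it is locally intransitive;
		\item it belongs to a countable family of setwise stabilisers of subsets of $G$-orbits in $\partial T$;
		\item it is one of countably many lifts $\Delta_\gamma(Q)$ attached to a maximal subgroup $Q$ of a group of germs.
	\end{enumerate}
\end{mainthm}

Condition~(ii) is the mechanism behind~\cite{Pet25}. Condition~(i) is a second mechanism, which needs no large group as input, and the theorem says that there is no third. For bounded automata the groups of germs are finite, and the following dichotomy results.

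\begin{introthm}\label{thm:automata}
	Let $G$ be a branch group generated by finitely many bounded automata. Either $G$ has $2^{\aleph_0}$ maximal subgroups, all but countably many of them locally intransitive, or $G$ has only countably many maximal subgroups, each with decidable membership problem. The latter holds if $G$ acts as a $p$-group on every layer, for a prime $p$; in particular, it always holds on the binary tree.
\end{introthm}

Thus the countability found in~\cite{FG18} is shared by all branch groups of bounded automata on the binary tree. The second half of the Main Question nevertheless has a positive answer for every valency.

\begin{introthm}\label{thm:regular}
	For every $m \geq 2$ there is a finitely generated branch group on the $m$-regular rooted tree with $2^{\aleph_0}$ maximal subgroups. For $m \geq 3$ it can be chosen self-similar and generated by bounded automata. For $m = 3$ it can in addition be chosen periodic, just-infinite and of intermediate growth.
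\end{introthm}

The examples for $m \geq 3$ come from a family of spinal groups in which condition~(i) reduces to a property of finite permutation groups, see Theorem~\ref{thm:spinal}. The new mechanism is also present in some of the oldest branch groups, and it does not depend on bounded activity.

\begin{introthm}\label{thm:layered}
	Every finitely generated perfect layered branch group $G$ has $2^{\aleph_0}$ maximal subgroups. If the projections $G_v$ can be generated by a bounded number of elements, then $G$ has $2^{\aleph_0}$ maximal subgroups isomorphic to its locally finite subgroup of finitary elements.
\end{introthm}

This applies to P.\,M.~Neumann's group $G \cong G \wr \Alt(6)$ from~\cite{Neu86}. It also applies to the group that the construction of~\cite{Pet25} produces from $\Alt(5)$ on the $5$-regular tree. Hence the maximal subgroups lifted there do not exhaust those of infinite index, even up to conjugacy, which answers another question of~\cite[Section~4]{Pet25}.

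The starting point for~(i) is Bondarenko's use of the finitary elements as a proper dense subgroup~\cite{Bon10}. The new idea is to deform such a subgroup infinitely often, each time conjugating by an element that centralises the part already constructed. For the converse, bounded activity is used to show that a finitely generated spherically transitive subgroup leaves little room for overgroups. Francoeur's theorem on projections of prodense subgroups~\cite{Fra20} is used throughout. Related descriptions of maximal subgroups, for topological full groups, can be found in~\cite{GV24,Mat26}. The article ends with some open problems.

\section{Generalities on branch groups and germs}\label{sec:generalities}

\subsection*{General notation}

The set $\N$ contains $0$. Groups act from the right, $g^h = h^{-1}gh$, and $[g,h] = g^{-1}g^h$. The derived subgroup of $G$ is $G'$, and the centraliser of $H$ in $G$ is $\Cen_G(H)$. Two facts on finitely generated groups are used without comment: every proper subgroup lies in a maximal one, and there are only countably many subgroups of finite index. The next observation is descriptive set theory; compare~\cite{Akh26}.

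\begin{lemma}\label{lem:continuum}
	A finitely generated group $G$ with uncountably many maximal subgroups has exactly $2^{\aleph_0}$ of them.
\end{lemma}

\begin{proof}
	As $G$ is finitely generated, the proper subgroups form a closed subset of $\{0,1\}^G$, and for each $g \in G$ the condition `$g \in M$ or $\langle M, g\rangle = G$' on $M$ is open. So the maximal subgroups form a $G_\delta$-set, hence a Polish space. An uncountable Polish space has cardinality $2^{\aleph_0}$.
\end{proof}

\subsection*{Rooted trees}

Let $(X_n)_{n \geq 1}$ be finite sets with at least two elements each. The vertices of the rooted tree $T$ are the words $x_1 \dots x_n$ with $x_i \in X_i$. The words of length $n$ form the \emph{layer} $\Lay(n)$, and a word $vw$ is said to lie \emph{below} $v$. The tree of the shifted sequence $(X_{n+i})_{i \geq 1}$ is denoted $T.\sigma^n$. The tree $T$ is \emph{$m$-regular} if all $X_n$ equal one set of size $m$. The \emph{boundary} is the compact space $\partial T = \prod_{n} X_n$, and $\xi_n \in \Lay(n)$ is the prefix of length $n$ of $\xi \in \partial T$. Two boundary points are \emph{cofinal} if they differ in finitely many letters.

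\subsection*{Automorphisms}

For $g \in \Aut(T)$ and $v \in \Lay(n)$, the \emph{section} $g|_v \in \Aut(T.\sigma^n)$ is defined by $(vw).g = (v.g)(w.g|_v)$, so that $(gh)|_v = g|_v\, h|_{v.g}$. The permutation of $X_{n+1}$ induced by $g|_v$ is the \emph{label} of $g$ at $v$. An automorphism is \emph{finitary of depth at most $n$} if all its sections on $\Lay(n)$ are trivial; for $n=1$ it is \emph{rooted}, and is identified with its label at the root. The automorphism that acts as $g$ below $v$ and fixes all other vertices is written $\ins_v(g)$.

An automorphism $g$ has \emph{bounded activity} if the number of $v \in \Lay(n)$ with $g|_v \neq \id$ is bounded independently of $n$. Such automorphisms form a group. If moreover $T$ is regular and $g$ has only finitely many distinct sections, $g$ is called a \emph{bounded automaton}, see~\cite{Sid00}. A group on a regular tree is \emph{self-similar} if it contains all sections of its elements.

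\subsection*{Branch groups}

Let $G \leq \Aut(T)$. Write $\st_G(v)$ for the stabiliser of $v$, write $\St_G(n)$ for the pointwise stabiliser of $\Lay(n)$, and let $G_v = \st_G(v)|_v$ be the \emph{projection} of $G$ at $v$. The \emph{rigid stabiliser} $\rist_G(v)$ consists of the elements of $G$ of the form $\ins_v(g)$, and $\Rist_G(n) = \prod_{v \in \Lay(n)} \rist_G(v)$. The group $G$ is \emph{spherically transitive} if it is transitive on every layer. Such a group is \emph{weakly branch} if every $\Rist_G(n)$ is non-trivial, \emph{branch} if every $\Rist_G(n)$ has finite index, and \emph{layered} if $\ins_v(g|_v) \in G$ for all $g \in G$ and $v \in T$.

If $G$ is weakly branch, the groups $\Rist_G(n)'$ are non-trivial, and every non-trivial normal subgroup contains one of them, see~\cite[Section~2]{Fra20}. A prodense subgroup induces the same permutation group as $G$ on each layer, and it has infinite index if it is proper. If $G$ is a finitely generated branch group, its proper quotients are finitely generated and virtually abelian, and maximal subgroups of such groups have finite index. Hence in this case a maximal subgroup of $G$ has infinite index if and only if it is prodense.

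\begin{theorem}[Francoeur, {\cite[Theorem~3.2]{Fra20}}]\label{thm:francoeur}
	Let $H$ be a prodense subgroup of a weakly branch group $G$. If $H_v = G_v$ for some vertex $v$, then $H = G$.
\end{theorem}

\subsection*{Germs}

Two automorphisms have the same \emph{germ} at $\xi \in \partial T$ if they agree on a neighbourhood of $\xi$. The germ of $g$ at $\xi$ is written $[g]_\xi$ and leads from $\xi$ to $\xi.g$. Germs are multiplied by $[g]_\xi [h]_{\xi.g} = [gh]_\xi$. The set of all germs of elements of $G$ is denoted $\Germ(G)$. Its members that lead from $\xi$ to $\xi$ form the \emph{group of germs} of $G$ at $\xi$.

\begin{lemma}\label{lem:same germs}
	Let $H$ be a prodense subgroup of a finitely generated weakly branch group $G$. If $\Germ(H) = \Germ(G)$, then $H = G$.
\end{lemma}

\begin{proof}
	By compactness, all germs of an automorphism $g$ lie in $\Germ(H)$ if and only if, for some $n$,
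	\begin{equation}\label{eq:piecewise}
		\text{for each $v \in \Lay(n)$ there is $h \in H$ with $v.h = v.g$ and $h|_v = g|_v$.}
	\end{equation}
	This condition persists as $n$ grows, and for fixed $n$ it defines a subgroup. Since $G$ is finitely generated, a single $n$ serves for all $g \in G$. Then $H_v = G_v$ for $v \in \Lay(n)$, and Theorem~\ref{thm:francoeur} applies.
\end{proof}

The germ $[g]_\xi$ is \emph{regular} if $g|_{\xi_n} = \id$ for some $n$; otherwise $\xi$ is a \emph{singular point} of $g$. Products and inverses of regular germs are regular. A regular germ connects cofinal points and is determined by these two points. An automorphism of bounded activity has finitely many singular points. A $G$-orbit in $\partial T$ is \emph{singular} if it contains a singular point of some element of $G$. Outside the singular orbits, all groups of germs of $G$ are trivial.

For $H \leq \Aut(T)$, two equivalence relations are needed. For vertices, write $v \sim_H w$ if some $h \in H$ satisfies $v.h = w$ and $h|_v = \id$. For boundary points, write $\xi \approx_H \eta$ if $\Germ(H)$ contains a regular germ from $\xi$ to $\eta$. For cofinal $\xi$ and $\eta$ the following holds: if $\xi \approx_H \eta$, then $\xi_n \sim_H \eta_n$ for all large $n$; and if $\xi_n \sim_H \eta_n$ for one $n$ beyond which $\xi$ and $\eta$ agree, then $\xi \approx_H \eta$.

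\subsection*{Frames and lifts}

Let $O$ be the $G$-orbit of $\xi \in \partial T$, and let $\Lambda$ be the group of germs of $G$ at $\xi$. A \emph{frame} is a family $\gamma = (\gamma_\eta)_{\eta \in O}$ in $\Germ(G)$ such that $\gamma_\eta$ leads from $\xi$ to $\eta$ and $\gamma_\xi$ is trivial. It defines a cocycle, of a kind familiar from~\cite{JNS16}:
\[
	c_\gamma(g,\eta) = \gamma_\eta\, [g]_\eta\, \gamma_{\eta.g}^{-1} \in \Lambda, \qquad c_\gamma(gh,\eta) = c_\gamma(g,\eta)\, c_\gamma(h,\eta.g).
\]
The \emph{lift} of a subgroup $Q \leq \Lambda$ is the subgroup
\[
	\Delta_\gamma(Q) = \{ g \in G \mid c_\gamma(g,\eta) \in Q \text{ for all } \eta \in O \}.
\]
Since $c_\gamma(g,\xi) = [g]_\xi$ whenever $g$ fixes $\xi$, the lift of a proper subgroup is proper.

For $H \leq G$, the frame $\gamma$ is \emph{$H$-adapted} if $\gamma_\eta^{-1}\gamma_\zeta$ is regular whenever $\eta \approx_H \zeta$. Fix representatives of the $\approx_H$-classes in $O$, one of them being $\xi$. An $H$-adapted frame can be prescribed freely at the representatives other than $\xi$, and it is then determined by multiplication with regular germs of $H$. If $\gamma$ is $G$-adapted, then $c_\gamma(g,\eta) = 1$ unless $\eta$ is a singular point of $g$. The values of $c_\gamma$ on generators of $G$ generate $\Lambda$. Hence $\Lambda$ is finitely generated if $G$ is finitely generated and of bounded activity.

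\section{Proof of the Main Theorem}\label{sec:proof}

\subsection*{Loose subgroups}

Call $L \leq \Aut(T)$ \emph{loose} if for every finitely generated $H \leq L$ there is a vertex $v$ with $H_v = 1$. Conjugates and ascending unions of loose groups are loose, as are their subgroups. Locally finite groups are loose: for finite $H$, take a vertex $v$ for which $\st_H(v)$ has least order. A finitely generated spherically transitive group is not loose. No assumption on activity is made in the next two statements.

\begin{lemma}\label{lem:centraliser}
	Let $L$ be a prodense subgroup of a weakly branch group $G$, and let $H \leq G$ satisfy $H_v = 1$ for some vertex $v$. Then $L$ and $\Cen_G(H)$ generate $G$.
\end{lemma}

\begin{proof}
	Let $R$ be a right transversal for $\st_H(v)$ in $H$ that contains $1$. For $k \in \rist_G(v)$ put $\delta(k) = \prod_{t \in R} k^t$. The factors are supported below the distinct vertices $v.t$, so they commute. As $H_v = 1$, the group $\st_H(v)$ centralises $\rist_G(v)$. Hence conjugation by $H$ permutes the factors, and $\delta(k) \in \Cen_G(H)$.

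	Choose $k_0 \in \rist_G(v)$ moving some vertex $w$, and put $W = \{w.t \mid t \in R\}$. The element $\prod_{t \in R \smallsetminus \{1\}} k_0^t$ fixes $w$. For $t \neq 1$ it sends $w.t$ to a different vertex below $v.t$, which therefore lies outside $W$. Some $l \in L$ acts in the same way on the layer of $w$. So $w.l = w$ and $W.l \cap W = \{w\}$.

	Let $k_1, k_2 \in \rist_G(w)$. Then $\delta(k_1)$ is a product of elements of the rigid stabilisers of the vertices in $W$, and $\delta(k_2)^l$ is such a product for $W.l$. It follows that
	\[
		[\delta(k_1), \delta(k_2)^l] = [k_1, k_2^l].
	\]
	As $l$ normalises $\rist_G(w)$, the group $J = \langle L, \Cen_G(H) \rangle$ contains $\rist_G(w)'$. Since $L$ is spherically transitive, $J$ contains $\Rist_G(n)'$, where $w \in \Lay(n)$. Since $L$ is prodense, $J = G$.
\end{proof}

\begin{theorem}\label{thm:loose}
	A finitely generated weakly branch group $G$ with a loose prodense subgroup has uncountably many prodense maximal subgroups.
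\end{theorem}

\begin{proof}
	Let $L_0$ be loose and prodense, and let $M_1, M_2, \dots$ be any sequence of proper subgroups of $G$. It suffices to find a proper prodense subgroup contained in none of them, because a maximal subgroup above it is prodense and differs from every $M_i$.

	Put $H_0 = 1$. Conjugates $L_i$ of $L_0$ and finitely generated subgroups $H_i \leq L_i$ will be constructed such that, for $i \geq 1$,
	\[
		H_{i-1} \leq H_i, \qquad H_i \not\leq M_i, \qquad H_i \Rist_G(i)' = G.
	\]
	Suppose that $L_{i-1}$ and $H_{i-1}$ are given, and consider
	\[
		P = \langle\, L_{i-1}^d \mid d \in \Cen_G(H_{i-1}) \,\rangle.
	\]
	This group is normalised by $L_{i-1}$ and by $\Cen_G(H_{i-1})$. Since $L_{i-1}$ is loose and prodense, Lemma~\ref{lem:centraliser} shows that $P$ is normal in $G$. As $P$ is also prodense, $P = G$. Thus there is $d \in \Cen_G(H_{i-1})$ such that $L_i := L_{i-1}^d$ is not contained in $M_i$. The group $L_i$ is prodense and contains $H_{i-1}$. Since $G$ is finitely generated, a sufficiently large finitely generated subgroup $H_i$ of $L_i$ has the three properties.

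	The union of the $H_i$ is prodense and lies in no $M_i$. It is loose, while $G$ is not, so it is proper.
\end{proof}

\subsection*{Groups of bounded activity}

\begin{lemma}\label{lem:tiles}
	Let $H$ be a finitely generated group of bounded activity with $H_v \neq 1$ for all $v \in T$. There is $k \in \N$ such that $\sim_H$ has at most $k$ classes on every layer.
\end{lemma}

\begin{proof}
	Let $S$ be a finite symmetric generating set. Call $v$ active if $s|_v \neq \id$ for some $s \in S$, and let $k$ bound the number of active vertices per layer. Suppose that a $\sim_H$-class $C$ contains no active vertex. Then $s|_v = \id$ and $v.s \in C$ for all $v \in C$ and $s \in S$. By induction on word length, $h|_v = \id$ for all $v \in C$ and $h \in H$, contrary to the hypothesis. So every class contains an active vertex.
\end{proof}

\begin{corollary}\label{cor:loose}
	A spherically transitive, locally intransitive group $L$ of bounded activity is loose.
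\end{corollary}

\begin{proof}
	Otherwise Lemma~\ref{lem:tiles} applies to some finitely generated $H \leq L$. The number of $H$-orbits on $\Lay(n)$ is then bounded. It is non-decreasing in $n$, so it is constant from some $n_0$ on. Consequently each $H$-orbit on a deeper layer is the full preimage of an $H$-orbit on $\Lay(n_0)$. Enlarging $H$ by finitely many elements of $L$ makes it transitive on $\Lay(n_0)$, and thereby on all layers. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:finiteness}
	Let $G$ be a finitely generated group of bounded activity, and let $H \leq G$ be finitely generated and spherically transitive.
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item There are finitely many singular $G$-orbits, and every $G$-orbit in $\partial T$ is a union of finitely many $\approx_H$-classes.
		\item As $K$ ranges over the groups with $H \leq K \leq G$, only finitely many different relations $\approx_K$ occur.
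	\end{enumerate}
\end{lemma}

\begin{proof}
	All projections of $H$ are non-trivial. Let $k$ be as in Lemma~\ref{lem:tiles}.

	(a) Let $S$ be a finite symmetric generating set of $G$. Every singular orbit contains one of the finitely many singular points of the elements of $S$. Now let $O$ be any orbit. From its Schreier graph delete the edges from $\eta$ to $\eta.s$ for which $[s]_\eta$ is not regular. Only finitely many edges are deleted, so finitely many components remain, and each consists of cofinal points. Finally, $k+1$ cofinal points agree beyond some position $n$, and two of their prefixes of length $n$ are $\sim_H$-equivalent. Hence a cofinality class consists of at most $k$ classes of $\approx_H$.

	(b) Let $K_1, \dots, K_r$ contain $H$ and have pairwise different relations $\approx_{K_i}$. For $i \neq j$ choose points $\xi, \eta$ related by exactly one of $\approx_{K_i}$ and $\approx_{K_j}$. They are cofinal, so for all large $n$ the vertices $\xi_n, \eta_n$ are related by exactly one of $\sim_{K_i}$ and $\sim_{K_j}$. Thus on a sufficiently deep layer the $r$ relations $\sim_{K_i}$ are pairwise different. Each is coarser than $\sim_H$, which has at most $k$ classes. Therefore $r \leq k^k$.
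\end{proof}

From now on, a base point is fixed in each singular orbit. Groups of germs at points of the same orbit are isomorphic, so it suffices to consider those at the base points.

\begin{proposition}\label{prop:classification}
	Let $G$ be a finitely generated weakly branch group of bounded activity, and let $H \leq G$ be finitely generated and spherically transitive. Let $M$ be a prodense maximal subgroup of $G$ containing $H$.
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item If $M$ is intransitive on some $G$-orbit in $\partial T$, then $M$ is the setwise stabiliser of a subset of that orbit. For given $H$ there are only finitely many such $M$.
		\item Otherwise $M = \Delta_\gamma(Q)$, where $\gamma$ is an $H$-adapted frame on a singular orbit and $Q$ is a maximal subgroup of the group of germs at its base point. For given $H$ there are only countably many such frames.
	\end{enumerate}
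\end{proposition}

\begin{proof}
	(a) Let $O$ be such an orbit and let $Y \subsetneq O$ be an $M$-orbit. The setwise stabiliser of $Y$ in $G$ is proper and contains $M$, so it equals $M$. The set $Y$ is a union of $\approx_H$-classes. By Lemma~\ref{lem:finiteness}(a), this leaves finitely many possibilities in which $O$ is singular.

	Suppose that $O$ is not singular, and let $Z$ be the union of all non-singular $G$-orbits. All germs of $G$ at points of $Z$ are regular, so the $M$-orbits in $Z$ are precisely the $\approx_M$-classes in $Z$. The subgroup
	\[
		\{ g \in G \mid \eta.g \approx_M \eta \text{ for all } \eta \in Z \}
	\]
	contains $M$, and it is proper because it preserves $Y$. So it equals $M$. Thus $M$ is determined by $\approx_M$, and Lemma~\ref{lem:finiteness}(b) leaves finitely many possibilities.

	(b) By Lemma~\ref{lem:same germs}, some germ of $G$, at a point of an orbit $O$ say, is not a germ of $M$. Since $M$ is transitive on $O$, at every point of $O$ the group of germs of $M$ is a proper subgroup of that of $G$. In particular $O$ is singular. Let $\xi$ be its base point, and let $\Lambda$ be the group of germs of $G$ at $\xi$. As $\Lambda$ is finitely generated, it has a maximal subgroup $Q$ containing the group of germs of $M$ at $\xi$.

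	Since $M$ is transitive on $O$ and contains $H$, there is an $H$-adapted frame $\gamma$ consisting of germs of $M$. For $g \in M$ and $\eta \in O$, the germ $c_\gamma(g,\eta)$ belongs to $\Germ(M)$ and hence to $Q$. So $M \leq \Delta_\gamma(Q) < G$, and $M = \Delta_\gamma(Q)$. By Lemma~\ref{lem:finiteness}(a), an $H$-adapted frame is determined by finitely many germs of $G$ at one of finitely many base points. There are countably many such choices.
\end{proof}

\subsection*{Lifting from groups of germs}

For maximal subgroups of infinite index, the next statement extends the lifting of~\cite{Pet25} from the layered groups constructed there to all finitely generated branch groups of bounded activity. Such groups need not contain many finitary elements, so a different argument is required.

\begin{proposition}\label{prop:lift}
	Let $G$ be a finitely generated branch group of bounded activity. Let $\Lambda$ be its group of germs at $\xi \in \partial T$, and let $\gamma$ be a $G$-adapted frame on $O = \xi.G$. If $Q$ is a maximal subgroup of infinite index in $\Lambda$, then $\Delta_\gamma(Q)$ is a maximal subgroup of infinite index in $G$, and its group of germs at $\xi$ is $Q$.
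\end{proposition}

\begin{proof}
	Write $c = c_\gamma$ and $\Delta = \Delta_\gamma(Q)$.

	\emph{Step 1. Let $\eta \in O$ and $\lambda \in \Lambda$. For all large $m$ there is $x \in \rist_G(\eta_m)'$ that fixes $\eta$, has no singular point other than $\eta$, and satisfies $c(x,\eta)\lambda \in Q$.}

	Since $\Lambda$ is finitely generated, there is a finitely generated group $D \leq G$ fixing $\eta$ on which the homomorphism $d \mapsto c(d,\eta)$ is onto $\Lambda$. For large $m$, the generators of $D$ have no singular point below $\eta_m$ other than $\eta$. The same then holds for all elements of $D$. Since $G$ is branch, $\rist_G(\eta_m)|_{\eta_m}$ has finite index in $G_{\eta_m}$. Hence
	\[
		D_0 = \{ d \in D \mid \ins_{\eta_m}(d|_{\eta_m}) \in G \}
	\]
	has finite index in $D$, and its image in $\Lambda$ contains a normal subgroup $\Lambda_0$ of finite index. The quotient $\Lambda/\Lambda_0'$ is finitely generated and virtually abelian, so it has no maximal subgroup of infinite index. Therefore $\Lambda_0' \not\leq Q$ and $\Lambda = \Lambda_0' Q$. Choose $d \in D_0'$ with $c(d,\eta)\lambda \in Q$, and take $x = \ins_{\eta_m}(d|_{\eta_m})$.

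	\emph{Step 2. Let $g \in G$, let $N \trianglelefteq G$ be non-trivial, and put $E = \{\eta \in O \mid c(g,\eta) \notin Q\}$. For each $\zeta \in \partial T \smallsetminus E$ there is $x \in N$ with $xg \in \Delta$ and $[xg]_\zeta = [g]_\zeta$.}

	The set $E$ consists of singular points of $g$, so it is finite. Choose $m$ so large that $\Rist_G(m)' \leq N$, that the points of $E \cup \{\zeta\}$ have distinct prefixes of length $m$, and that Step~1 applies to every $\eta \in E$ with $\lambda = c(g,\eta)$. Let $x$ be the product of the resulting elements. It lies in $N$, acts trivially near $\zeta$, fixes $E$ pointwise, and has no singular point outside $E$. For $\eta \in E$, the value $c(xg,\eta) = c(x,\eta)c(g,\eta)$ lies in $Q$ by construction. For $\eta \in O \smallsetminus E$ one has $c(x,\eta) = 1$ and $\eta.x \notin E$, so again $c(xg,\eta) = c(g,\eta.x) \in Q$.

	\emph{Step 3. Conclusion.} By Step~2, the proper subgroup $\Delta$ is prodense, hence of infinite index. Step~2 also shows that $\Germ(\Delta)$ contains all germs of $G$ at points outside $O$, and all germs $[g]_\eta$ with $\eta \in O$ and $c(g,\eta) \in Q$. In particular it contains every $\gamma_\eta$, and the group of germs of $\Delta$ at $\xi$ is $Q$.

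	Let $\Delta < K \leq G$. There are $g \in K$ and $\eta \in O$ with $c(g,\eta) \notin Q$, and $c(g,\eta)$ is a germ of $K$. As $Q$ is maximal, $\Lambda \subseteq \Germ(K)$. Every germ of $G$ at a point of $O$ has the form $\gamma_\eta^{-1}\lambda\gamma_\zeta$ with $\lambda \in \Lambda$. Thus $\Germ(K) = \Germ(G)$, and $K = G$ by Lemma~\ref{lem:same germs}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
	A maximal subgroup of infinite index is prodense. If it is not locally intransitive, it contains one of the countably many finitely generated spherically transitive subgroups of $G$, and it is of type~(2) or~(3) by Proposition~\ref{prop:classification}.

	Suppose that (i) and (ii) both fail. Then type~(1) does not occur. Only the finitely many singular orbits have non-trivial groups of germs, so types~(2) and~(3) account for countably many subgroups. Hence $G$ has countably many maximal subgroups.

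	If (i) holds, Corollary~\ref{cor:loose} and Theorem~\ref{thm:loose} give uncountably many maximal subgroups. If (ii) holds, the group of germs in question is finitely generated, so uncountably many of its maximal subgroups have infinite index. By Proposition~\ref{prop:lift}, their lifts are pairwise distinct maximal subgroups of $G$. In both cases the number is $2^{\aleph_0}$ by Lemma~\ref{lem:continuum}.
\end{proof}

\section{Automata, spinal groups and layered groups}\label{sec:applications}

\subsection*{Bounded automata}

A self-similar group generated by finitely many bounded automata is \emph{contracting}: there is a finite set that contains, for each element of the group, all its sections on sufficiently deep layers. See~\cite{BN03} or~\cite[Section~3.9]{Nek05}.

\begin{proof}[Proof of Theorem~\ref{thm:automata}]
	The sections of the generators of $G$ generate a contracting overgroup. Elements that fix $\xi$ and have distinct germs at $\xi$ have distinct sections at every $\xi_n$. So all groups of germs of $G$ are finite. By the Main Theorem, only countably many maximal subgroups fail to be locally intransitive. Either there are $2^{\aleph_0}$ maximal subgroups, or there are countably many and (i) fails.

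	Assume the latter, and let $M$ be maximal. Membership in a subgroup of finite index is decidable, so let $M$ have infinite index. It contains a finitely generated spherically transitive subgroup $H$. Fix representatives of the finitely many $\approx_H$-classes in the singular orbits. Only finitely many germs of $G$ connect two representatives. For $H \leq K \leq G$, the set $\Germ(K)$ is determined by $\approx_K$ together with those of these germs that it contains. By Lemma~\ref{lem:finiteness}(b), only finitely many sets $\Germ(K)$ occur. So, after enlarging $H$ by finitely many elements of $M$, one has $\Germ(H) = \Germ(M)$.

	The elements of $G$ all of whose germs lie in $\Germ(H)$ form a subgroup containing $M$. It is proper by Lemma~\ref{lem:same germs}, so it equals $M$. Thus $g \in M$ if and only if \eqref{eq:piecewise} holds for some $n$. Sections of automata are computable and equality of automata is decidable, so $M$ is recursively enumerable. Its complement is recursively enumerable too, because $g \notin M$ if and only if every generator of $G$ is a word in $g$ and elements of $M$. Hence membership in $M$ is decidable.

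	Finally, suppose that every $G/\St_G(n)$ is a $p$-group, and let $L$ be prodense. Some finitely generated $H \leq L$ satisfies $HG'G^p = G$. By Burnside's basis theorem, $H\St_G(n) = G$ for all $n$. So $H$ is spherically transitive, and (i) fails.
\end{proof}

\subsection*{Spinal groups}

The following spinal groups, in the sense of~\cite{BGS03}, are those of~\cite{Pet25} without the requirement that the finite groups be perfect. For $n \in \N$, let $A_n \leq \Sym(X_{n+1})$ be transitive but not regular, and choose letters $0, 1 \in X_{n+1}$ with different stabilisers in $A_n$. Note that $|X_{n+1}| \geq 3$. Let $B$ be a finitely generated group with $B/B'$ finite. Let $\omega_n \colon B \to A_n$, for $n \geq 1$, be epimorphisms such that each $b \neq 1$ has non-trivial image under infinitely many of them. For $b \in B$, define $b_n \in \Aut(T.\sigma^n)$ to fix the first layer and to have the sections
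\[
	b_n|_0 = b_{n+1}, \qquad b_n|_1 = \omega_{n+1}(b), \qquad b_n|_x = \id \quad \text{for } x \neq 0, 1.
\]
Here $A_n$ acts on $T.\sigma^n$ by rooted automorphisms. For $W \leq B$ write $W_n = \{b_n \mid b \in W\}$, and put
\[
	\Gamma_n = \langle A_n \cup B_n \rangle, \qquad \Gamma = \Gamma_0.
\]
These groups are finitely generated, have bounded activity, and have finite abelianisation.

\begin{lemma}\label{lem:spinal}
	For $x \in X_{n+1}$ one has $(\Gamma_n)_x = \Gamma_{n+1}$ and $\ins_x(\Gamma_{n+1}') \leq \Gamma_n'$. The group $\Gamma$ is branch. It has one singular orbit, with group of germs $B$. There are homomorphisms $\beta_n \colon \Gamma_n \to B/B'$ that are trivial on $A_n$ and send $b_n$ to $bB'$.
\end{lemma}

\begin{proof}
	All first-layer sections of $\Gamma_n$ lie in $\Gamma_{n+1}$. Every element of $A_{n+1} \cup B_{n+1}$ is the section at $x$ of some $b_n^a$ with $a \in A_n$. This gives the first equality, and spherical transitivity follows.

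	The next computation is modelled on~\cite{Pet25}. Neither of the stabilisers of $0$ and $1$ contains the other. Hence for any $i, j \in \{0,1\}$ there is $a \in A_n$ with $i.a = j$ and $\{0,1\}.a \cap \{0,1\} = \{j\}$. For $b, e \in B$ this yields
	\[
		[b_n, e_n^{\,a}] = \ins_j([\,b_n|_j,\ e_n|_i\,]).
	\]
	Conjugating by $A_n$ moves $j$ to $x$. So the normal subgroup $\{y \in \Gamma_{n+1} \mid \ins_x(y) \in \Gamma_n'\}$ of $\Gamma_{n+1}$ contains all commutators of generators, and hence contains $\Gamma_{n+1}'$. By induction, $\ins_v(\Gamma_n') \leq \Gamma$ for all $v \in \Lay(n)$. Since $\Gamma_n/\Gamma_n'$ is finite, $\Gamma$ is branch.

	The only singular point of a generator of $\Gamma_n$ is $\xi = 000\dots$, and $B_n$ fixes it. Hence the orbit of $\xi$ is the only singular orbit, and it carries a frame $\gamma$ of regular germs of $\Gamma_n$. On generators, the only non-trivial values of $c_\gamma$ are $c_\gamma(b_n,\xi) = [b_n]_\xi$. By the assumption on the $\omega_n$, the map $b \mapsto [b_n]_\xi$ is injective, so it identifies $B$ with the group of germs. Let $\beta_n(g)$ be the product of all $c_\gamma(g,\eta)$ modulo $B'$. Almost all factors are trivial, and the cocycle identity makes $\beta_n$ a homomorphism.
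\end{proof}

\begin{theorem}\label{thm:spinal}
	Let $B$ be finite. Then $\Gamma$ has uncountably many maximal subgroups if and only if, for infinitely many $n$, the group $A_n$ has an intransitive subgroup $C$ with $CA_n' = A_n$.
\end{theorem}

\begin{proof}
	By Lemma~\ref{lem:spinal} and the Main Theorem, it has to be decided whether (i) holds.

	Assume first that such subgroups $C$ exist. Their preimages under $\omega_n$ supplement $B'$. As $B$ is finite, there is one subgroup $W \leq B$ with $WB' = B$ such that $\omega_n(W)$ is intransitive for infinitely many $n$. Since $B/[B',B]$ is nilpotent, even $W[B',B] = B$. Let $F_n$ be generated by the groups $\ins_v(A_k')$ with $v \in \Lay(k)$ and $k < n$. By Lemma~\ref{lem:spinal}, $F_n \leq \Gamma$. Put
	\[
		L_n = \langle F_n \cup A_0 \cup W_0 \rangle, \qquad L = \bigcup_{n \geq 1} L_n.
	\]
	The labels on $\Lay(n)$ of the generators of $L_n$ lie in $\omega_n(W)$, so the same is true for all elements of $L_n$. If $\omega_n(W)$ is intransitive, then $L_n$ is intransitive on $\Lay(n+1)$. Hence $L$ is locally intransitive.

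	Let $N \trianglelefteq \Gamma$ be non-trivial. For some $n$ it contains $\Rist_\Gamma(n)'$, and thus $\ins_{0^n}(\Gamma_n'')$. Choose $a \in A_n$ with $0.a^{-1} \notin \{0,1\}$. For $b \in B$, the element $[b_n,a] \in \Gamma_n'$ fixes the first layer and has section $b_{n+1}^{-1}$ at $0$. For $d \in B'$ one has $\ins_0(d_{n+1}) \in \Gamma_n'$, and therefore
	\[
		\ins_0([d,b^{-1}]_{n+1}) = [\,\ins_0(d_{n+1}), [b_n,a]\,] \in \Gamma_n''.
	\]
	So $\ins_{0^{n+1}}(e_{n+1}) \in N$ for every $e \in [B',B]$. Since $\omega_k(e) \in A_k'$ for all $k \geq 1$,
	\[
		e_0 = \ins_{0^{n+1}}(e_{n+1}) \prod_{k=1}^{n+1} \ins_{0^{k-1}1}(\omega_k(e)) \in NL.
	\]
	Thus $NL$ contains $A_0$ and $B_0$. So $L$ is prodense, and (i) holds.

	Conversely, assume that for all $n \geq n_0$ every supplement to $A_n'$ in $A_n$ is transitive. Let $\alpha_n \colon \Gamma_n \to A_n/A_n'$ be induced by the action on the first layer. Call $P \leq \Gamma_n$ \emph{full} if both $\alpha_n$ and $\beta_n$ are surjective on $P$. For $g \in \Gamma_n$ let $\pi(g)$ be the product of its first-layer sections modulo $\Gamma_{n+1}'$. The map $\pi$ is a homomorphism, and a check on generators gives
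	\[
		\beta_{n+1}(\pi(g)) = \beta_n(g), \qquad \alpha_{n+1}(\pi(g)) = \bar\omega_{n+1}(\beta_n(g)),
	\]
	where $\bar\omega_{n+1} \colon B/B' \to A_{n+1}/A_{n+1}'$ is the epimorphism induced by $\omega_{n+1}$.

	Let $n \geq n_0$ and let $P \leq \Gamma_n$ be full. Then $P$ is transitive on $X_{n+1}$, so its projections $P_x$ are conjugate in $\Gamma_{n+1}$. For $g \in P$, the product of the sections along a cycle of $g$ of length $k$ through $y$ is $g^k|_y \in P_y$. Hence $\pi(g) \in P_x\Gamma_{n+1}'/\Gamma_{n+1}'$ for every $x$. The two identities show that $P_x$ is full.

	Now let $L$ be prodense. Choose a finitely generated $H \leq L$ with $H\St_\Gamma(n_0)' = \Gamma$. Then $H$ is transitive on $\Lay(n_0)$, and $H_v\Gamma_{n_0}' = \Gamma_{n_0}$ for $v \in \Lay(n_0)$. So these projections are full, and by induction so are all deeper ones. Thus $H$ is spherically transitive, and (i) fails.
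\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
	By Lemma~\ref{lem:continuum}, it suffices to obtain uncountably many maximal subgroups.

	\emph{The case $m \geq 3$.} Take $A_n = B = \Sym(m)$ in its natural action and $\omega_n = \id$. Then $\Gamma$ is self-similar and generated by bounded automata. Theorem~\ref{thm:spinal} applies with $C$ generated by a transposition.

	\emph{The case $m = 2$.} Let $B$ be the free product of three groups of order $2$. It is virtually non-abelian free, so it has uncountably many maximal subgroups by~\cite{MS81}. It is also residually a finite $2$-group. Fix an involution $t \in B$ and a descending chain $(N_n)_{n \in \N}$ of normal subgroups of $2$-power index with trivial intersection, such that $t$ is not central modulo $N_0$. Let $A_n = B/N_n$ act on the set $X_{n+1}$ of cosets of $\langle tN_n \rangle$. This action is faithful, transitive and not regular. With the quotient maps as $\omega_n$, the group $\Gamma$ satisfies (ii) by Lemma~\ref{lem:spinal}.

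	A chain of subgroups from $\langle tN_n \rangle$ to $A_n$, each of index $2$ in the next, identifies $X_{n+1}$ with the leaves of a finite binary tree on which $A_n$ acts. Hence $\Gamma$ acts on the binary rooted tree, and the layers of $T$ are among the layers of that tree. This action is spherically transitive, and each of its rigid layer stabilisers contains one for $T$. So it is branch.

	\emph{The periodic example.} The group $B$ below is Holt's example from~\cite{BS01}, in coordinates that make $\Gamma$ self-similar. Let $X_n = \F_3$, and let $A_n = \Sym(3)$ be its affine group. Let $B$ consist of the triples $(f_1,f_2,f_3)$ of maps $f_i \colon x \mapsto \varepsilon_i x + v_i$ of $\F_9$, where $\varepsilon_i = \pm 1$ and $\varepsilon_1\varepsilon_2\varepsilon_3 = 1$. Fix a generator $z$ of $\F_9^\times$. Define an automorphism $\theta$ of $B$ and an epimorphism $\omega \colon B \to \Sym(3)$ by
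	\begin{align*}
		\theta(f_1,f_2,f_3) &= (f_2,\ f_3,\ x \mapsto \varepsilon_1 x + zv_1),\\
		\omega(f_1,f_2,f_3) &= (x \mapsto \varepsilon_1 x + \tr(v_1)),
	\end{align*}
	where $\tr \colon \F_9 \to \F_3$ is the trace. Put $\omega_n(b) = \omega(\theta^n(b))$.

	Multiplication by $z$ permutes the four lines of $\F_9$ cyclically, and $\ker \tr$ is one of them. So every $b \neq 1$ has non-trivial image under infinitely many $\omega_n$. Moreover, every $b$ has some $\varepsilon_i = 1$, and is therefore killed by at least one of any twelve consecutive $\omega_n$. Since $b_n = (\theta^n(b))_0$, the group $\Gamma$ is self-similar and generated by bounded automata. It has uncountably many maximal subgroups by Theorem~\ref{thm:spinal}.

	Bartholdi and \v{S}uni\'c prove in~\cite{BS01} that a group of this form has intermediate growth whenever all $A_n$ equal one transitive group, $B$ is finite, and each $b \neq 1$ lies inside infinitely many and outside infinitely many of the kernels of the $\omega_n$. This covers $\Gamma$. Their periodicity theorem assumes a regular rooted group, so periodicity is proved here, by a variant of the usual length reduction.

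	Let $g \in \Gamma_n$ be given by a word in $A_n \cup B_n$ with $\ell$ letters from $B_n$. If $\ell = 0$, then $g$ has finite order. Otherwise let $s \geq 1$ be least such that $\omega_{n+s}$ kills one of these $\ell$ letters. Use induction on $(\ell,s)$ in the lexicographic order, for all $n$ at once. It suffices to show that $h = g^k|_x$ has finite order whenever $x \in \F_3$ lies on a cycle of $g$ of length $k$. The element $h$ is a product of sections of $g$ at distinct vertices. So it is given by a word to which each letter $b_n$ contributes $b_{n+1}$ at most once and $\omega_{n+1}(b)$ at most once, and which has no other letters.

	If this word has fewer than $\ell$ letters from $B_{n+1}$, induction applies. If it has $\ell$ of them and $s > 1$, then its parameters are $(\ell,s-1)$, and induction applies again. If it has $\ell$ of them and $s = 1$, then it has fewer than $\ell$ non-trivial rooted letters. Delete the trivial ones. Either $\ell = 1$ and $h$ lies in the finite group $B_{n+1}$, or two letters from $B_{n+1}$ are cyclically adjacent. In the latter case they can be merged in a conjugate of $h$, which lowers $\ell$.

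	Hence $\Gamma$ is periodic. Its proper quotients are finitely generated, virtually abelian and periodic, so $\Gamma$ is just-infinite.
\end{proof}

\subsection*{Layered groups}

Let $G$ be a finitely generated perfect layered branch group. Let $F_n$ be its subgroup of finitary elements of depth at most $n$, and put $F = \bigcup_n F_n$. Every $g \in G$ is the product of the elements $\ins_v(g|_v)$, for $v \in \Lay(n)$, and an element of $F_n$. So the finite group $F_n$ is transitive on $\Lay(n)$, all projections on this layer equal one group $G_n$, and $G = G_n \wr F_n$. Since $G$ is perfect, so is $G_n$. Hence $\Rist_G(n)' = \St_G(n)$, and the locally finite group $F$ is prodense. Theorem~\ref{thm:loose} and Lemma~\ref{lem:continuum} now give the first assertion of Theorem~\ref{thm:layered}.

For the second assertion, assume that every $G_n$ can be generated by $r$ elements.

\begin{lemma}\label{lem:twist}
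	For $g \in G \smallsetminus F_n$ there are $d \in \Cen_G(F_n)$ and $n' > n$ with $\langle F_{n'}^{\,d}, g \rangle = G$.
\end{lemma}

\begin{proof}
	For some $v \in \Lay(n)$, the section $g|_v$ moves a vertex $u$ of $T.\sigma^n$. Choose distinct vertices $u_1, \dots, u_r$ below $u$ of a common length $k$, and generators $t_1, \dots, t_r$ of $G_{n+k}$. Put
	\[
		y = \prod_{j=1}^r \ins_{u_j}\bigl(t_j\,(g|_{vu_j})^{-1}\bigr) \in G_n, \qquad d = \prod_{w \in \Lay(n)} \ins_w(y) \in G.
	\]
	The element $d$ centralises $F_n$ and fixes $\Lay(n+k)$. The vertex $u_j.g|_v$ does not lie below $u$, so $d$ has trivial section at $(vu_j).g$. Hence $(dgd^{-1})|_{vu_j} = t_j$ for all $j$.

	The group $F_{n+k}$ is transitive on $\Lay(n+k)$ and has trivial sections there. So every projection of $K = \langle F, dgd^{-1} \rangle$ on this layer contains $t_1, \dots, t_r$. As $K$ is prodense, $K = G$ by Theorem~\ref{thm:francoeur}. Since $G$ is finitely generated, $\langle F_{n'}, dgd^{-1} \rangle = G$ for some $n' > n$. Conjugating by $d$ finishes the proof.
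\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:layered}]
	A \emph{stage} is a pair $(n,x) \in \N \times G$, and its \emph{group} is $F_n^{\,x}$. An \emph{extension} of $(n,x)$ is a stage $(n',dx)$ with $n' > n$ and $d \in \Cen_G(F_n)$. Conjugation by $dx$ agrees on $F_n$ with conjugation by $x$. So along an infinite sequence of successive extensions the groups increase, and their union is isomorphic to $F$. Lemma~\ref{lem:twist} has two consequences.
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item For each $g \in G$, every stage $(n,x)$ has an extension whose group $E$ satisfies $g \in E$ or $\langle E, g \rangle = G$. Indeed, take $(n+1,x)$ if $g \in F_n^{\,x}$, and otherwise apply the lemma to $xgx^{-1}$.
		\item Every stage $(n,x)$ has two extensions whose groups together generate $G$. Indeed, take $(n+1,x)$ and the extension that the lemma provides for an element of $F_{n+1} \smallsetminus F_n$.
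	\end{enumerate}
	Enumerate $G$ as $g_1, g_2, \dots$, and build an infinite binary tree of stages starting from $(0,1)$. In the $i$th round, extend every current stage by (a) for $g_i$, and then split it by (b). Along each branch, the union $U$ of the groups is isomorphic to $F$. It is proper, since it is locally finite. By (a) it is maximal. By (b), the unions along two different branches generate $G$, so they are distinct.
\end{proof}

\section{Questions and further directions}

Theorem~\ref{thm:loose} holds for all finitely generated branch groups, but the converse direction of the Main Theorem depends on bounded activity through Lemma~\ref{lem:tiles}. Beyond bounded activity, the first half of the Main Question remains open. Contracting groups are the natural next case, as their groups of germs are still finite. The binary example in Theorem~\ref{thm:regular} has an infinite group of germs and is therefore not contracting.

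\begin{question}
	Does every finitely generated contracting branch group on the binary tree have only countably many maximal subgroups?
\end{question}

For the spinal groups of Theorem~\ref{thm:spinal}, condition~(i) can be read off from the rooted groups.

\begin{question}
	Is there an algorithm that, given bounded automata generating a branch group, decides which alternative of Theorem~\ref{thm:automata} holds?
\end{question}

The maximal subgroups constructed for the second assertion of Theorem~\ref{thm:layered} fall into a continuum of conjugacy classes, yet they are all isomorphic.

\begin{question}
	Can a branch group generated by finitely many bounded automata have uncountably many pairwise non-isomorphic maximal subgroups?
\end{question}

\end{document}
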